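# The matching theorem for nonlinear and disconnected reductive Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clare, Higson and Song proved that, for a connected linear reductive group, Dirac cohomology gives a bijection between irreducible spin modules and essential components of the tempered dual. We remove both hypotheses. The bijection persists for connected nonlinear groups, but it fails for $SO(2,2)$. We replace it by an equivalence of categories, valid for every reductive Lie group with finitely many components whose semisimple part has finite centre. The equivalence determines all essential components, their $C^*$-algebras up to Morita equivalence, and a basis of Dirac indices for the $K$-theory of each. In the Harish-Chandra class, the rank of this $K$-theory is the order of the radical of an explicit bilinear form over $\mathbb F_2$, and every power of 2 occurs.

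## 1. Introduction

### 1.1 Known results

Let $G$ be a connected linear real reductive group. The matching theorem of Clare, Higson and Song [CHS, §7] says that Dirac cohomology defines a bijection between the essential components of the tempered dual and the genuine irreducible representations of the spin cover $\widetilde K$ of a maximal compact subgroup. With [CHST], which follows Wassermann [Wa], this shows that the $K$-theory of each essential component is $\mathbb Z$, generated by one Dirac index.

For larger classes of groups the following is known.

- The Connes–Kasparov isomorphism holds for all almost connected groups [Laf, CEN]. See [Af, BHY] for approaches through minimal $K$-types for linear groups, and [Kar, EP] for computations of its topological side. The isomorphism alone does not say where in the dual an index is supported.
- Explicit spectral computations exist in special cases, such as real rank one with finite centre [Va] and $GL(n,\mathbb R)$ [MP].
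- Tempered representations with nonzero Dirac cohomology in the Harish-Chandra class are described in [DH, DD]. Tempered duals of nonconnected groups are parametrized in [Du].

To my knowledge, no general matching theorem was known without linearity or without connectedness. Theorems A, B and C below supply one. Their proofs use neither cohomological induction nor the Connes–Kasparov isomorphism.

### 1.2 Setting

Throughout, $G$ is a Lie group with finitely many components and reductive Lie algebra $\mathfrak g$, and the connected subgroup with Lie algebra $[\mathfrak g,\mathfrak g]$ has finite centre. Groups whose semisimple part has infinite centre are not treated. If moreover $\operatorname{Ad}(G)\subset\operatorname{Int}(\mathfrak g_{\mathbb C})$, then $G$ is in the *Harish-Chandra class*. We do not assume this, but it always holds for the identity component $G^0$.

Fix a maximal compact subgroup $K$ and a $K$-stable Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak s$, with involution $\theta$. Fix a $G$-invariant and $\theta$-invariant form $\langle\,,\rangle$, negative definite on $\mathfrak k$ and positive definite on $\mathfrak s$. We use it to identify spaces with their duals.

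Let a compact group $L$ act orthogonally on a Euclidean space $V$. A *$(V,L)$-module* is a finite-dimensional $\mathbb Z/2$-graded unitary representation $E$ of $L$, with an equivariant linear map $c$ from $V$ to the odd self-adjoint operators on $E$ such that $c(v)^2=|v|^2$. Morphisms are even intertwining maps.

Write $\Pi E$ for $E$ with the opposite grading. "Up to parity" means that $E$ and $\Pi E$ are identified. An irreducible $E$ has *type 0* if $\Pi E\not\cong E$, and *type 1* otherwise. In type 1 there is an odd self-adjoint unitary $Q$, unique up to sign, that commutes with $L$ and anticommutes with $c(V)$.

A *spin module* is an $(\mathfrak s,K)$-module. For an admissible unitary representation $\pi$ of $G$, the Dirac operator on $\operatorname{Hom}_K(E,\pi)$ is the self-adjoint operator
$$D_{\pi,E}\,\Phi=-i\sum_a\pi(X_a)\circ\Phi\circ c(X_a),$$
where $(X_a)$ is an orthonormal basis of $\mathfrak s$. These operators are the localizations of the Dirac operator on the Hilbert module $[C_r^*(G)\otimes E^*]^K$. An irreducible $E$ of type $j$ thus has an index $\operatorname{Index}(E)\in K_j(C_r^*(G))$, defined using $Q$ when $j=1$ [BCH, CHST].

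We say that $E$ is *matched* with a connected component $X$ of the tempered dual if $\ker D_{\pi,E}\ne0$ for some $\pi\in X$.

For connected $G$, the irreducible spin modules up to parity are the modules $S\otimes V$. Here $S$ is an irreducible graded Clifford module and $V$ is a genuine irreducible representation of $\widetilde K$. The kernel is nonzero exactly when $V$ occurs in the Dirac cohomology of $\pi$. Our notion of matching is then that of [CHS] (see Lemma 4.1).

A *cuspidal pair* $(M,\sigma)$ comes from a parabolic subgroup $P$ of $G^0$ with $\theta$-stable Levi factor $MA$, together with a discrete series representation $\sigma$ of $M$. Its *block* is the set of irreducible summands of the representations $\operatorname{Ind}_P^G(\sigma\otimes e^{i\nu})$, $\nu\in\mathfrak a$. We shall see that a block is a finite union of components, all open. As in [CHS], the pair is *essential* if its Knapp–Stein group $W'_\sigma$, recalled in §2, is trivial. A component is *essential* if it lies in the block of an essential pair.

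### 1.3 Parameters

For $\lambda\in i\mathfrak k$, let $\mathfrak l\subset\mathfrak g$ and $K_\lambda\subset K$ be its centralizers. Let $\mathfrak u\subset\mathfrak g_{\mathbb C}$ be the sum of the eigenspaces of $\operatorname{ad}\lambda$ with positive eigenvalue. Let $\rho_c$ and $\rho_n$ be half the traces of $\mathfrak l\cap\mathfrak k$ on $\mathfrak u\cap\mathfrak k_{\mathbb C}$ and $\mathfrak u\cap\mathfrak s_{\mathbb C}$. Put
$$\mu_\lambda=\lambda+\rho_n-\rho_c,\qquad h(\lambda)=\langle\mu_\lambda,\lambda\rangle,\qquad \xi(k)=\det(\operatorname{Ad}k\,|\,\mathfrak u\cap\mathfrak s_{\mathbb C})\quad(k\in K_\lambda).$$

Call $\lambda$ *$\mathfrak k$-regular* if $\mathfrak t=\mathfrak l\cap\mathfrak k$ is abelian. Then $T=K^0\cap K_\lambda$ is a maximal torus of $K^0$. Each simple ideal of $\mathfrak l$ has an abelian maximal compact subalgebra. Hence, as in [CHS, §2],
$$\mathfrak l=\mathfrak z\oplus\mathfrak l_1\oplus\dots\oplus\mathfrak l_r,\qquad \mathfrak z\text{ central},\quad\mathfrak l_j\cong\mathfrak{sl}(2,\mathbb R).$$
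Choose an orthonormal basis $e_j,f_j$ of $\mathfrak l_j\cap\mathfrak s$. Define $Y_j\in\mathfrak l_j\cap\mathfrak k$ by $[Y_j,e_j]=2f_j$, and put $w_j=\exp(\frac\pi2Y_j)$ and $m_j=w_j^2$. Set
$$\mathfrak a_\lambda=(\mathfrak z\cap\mathfrak s)\oplus\bigoplus_j\mathbb Re_j,\qquad \mathfrak b_\lambda=\mathfrak z\cap\mathfrak k,$$
$$B_\lambda=Z_T(\mathfrak a_\lambda)\ \subset\ Z_\lambda=Z_{K_\lambda}(\mathfrak a_\lambda)\ \subset\ N_\lambda=N_{K_\lambda}(\mathfrak a_\lambda).$$
The possible spaces $\mathfrak a_\lambda$ are the maximal abelian subspaces of $\mathfrak l\cap\mathfrak s$, and they are $T$-conjugate. The group $B_\lambda$ has finite index in $N_\lambda$ and is generated by $\exp\mathfrak b_\lambda$ and the $m_j$.

Call $\lambda$ *admissible* if it is $\mathfrak k$-regular and $B_\lambda$ has a character $\delta_\lambda$ with
$$d\delta_\lambda=\mu_\lambda|_{\mathfrak b_\lambda},\qquad\delta_\lambda(m_j)=-\xi(m_j)\quad(1\le j\le r).\tag{1}$$
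Such a character is unique, and hence $N_\lambda$-invariant. Let $\mathcal C_\lambda$ be the category of $(\mathfrak a_\lambda,N_\lambda)$-modules on which $B_\lambda$ acts by $\delta_\lambda$. It is nonzero, since it contains $\mathrm{Cl}(\mathfrak a_\lambda)\otimes\operatorname{Ind}_{B_\lambda}^{N_\lambda}\delta_\lambda$. We say that a representation *lies over* $\delta_\lambda$ if $B_\lambda$ acts on it by $\delta_\lambda$.

Let $\operatorname{sp}:\mathfrak k\to\mathrm{Cl}(\mathfrak s)$ be the spin lift, so that $[\operatorname{sp}(Y),c(X)]=c([Y,X])$. On a spin module, $\tau(Y)=Y-\operatorname{sp}(Y)$ is a representation of $\mathfrak k$ that commutes with $c(\mathfrak s)$.

For $\mathfrak k$-regular $\lambda$, let $\mathcal S_\lambda$ be the category of spin modules for which every constituent of $\tau$ has infinitesimal character in the orbit $K\lambda$. The category of all spin modules is the direct sum of the $\mathcal S_\lambda$ over these orbits. For $E\in\mathcal S_\lambda$ put
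$$E_\lambda=\{v\in E:\lambda v=h(\lambda)v\}.$$
This space is stable under $K_\lambda$ and $c(\mathfrak l\cap\mathfrak s)$.

### 1.4 New results

**Theorem A.** *Let $G$ be as in §1.2.*

1. *If $\lambda$ is $\mathfrak k$-regular but not admissible, then $\mathcal S_\lambda=0$. If $\lambda$ is admissible, then $E\mapsto E_\lambda$ is an equivalence of categories $\mathcal S_\lambda\to\mathcal C_\lambda$ that commutes with $\Pi$.*

2. *The essential blocks correspond bijectively to the $K$-orbits of admissible $\lambda$. The summand of $C_r^*(G)$ attached to $\lambda$ is Morita equivalent to the summand of $C_0(\mathfrak a_\lambda)\rtimes N_\lambda$ on which $B_\lambda$ acts by $\delta_\lambda$. The summands attached to inessential blocks are contractible.*

3. *The representations in the block of $\lambda$ are labelled $\pi(\nu,\eta)$, with $(\nu,\eta)$ taken modulo $N_\lambda$. Here $\nu\in\mathfrak a_\lambda$, and $\eta$ is an irreducible representation of the stabilizer $N_{\lambda,\nu}$ over $\delta_\lambda$. For $E\in\mathcal S_\lambda$,*
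$$\operatorname{Hom}_K(E,\pi(\nu,\eta))\cong\operatorname{Hom}_{N_{\lambda,\nu}}(E_\lambda,\eta),$$
*and the Dirac operator becomes composition with $c(\nu)$. The Dirac operator of $E$ is invertible on every other block.*

4. *The components of this block are sets $X(\lambda,\zeta)$, one for each $N_\lambda$-orbit of irreducible representations $\zeta$ of $Z_\lambda$ over $\delta_\lambda$. An irreducible $E\in\mathcal S_\lambda$ is matched with exactly one component of the tempered dual, namely $X(\lambda,\zeta)$ for $\zeta\subset E_\lambda$.*

5. *For every component $X$, the indices of the irreducible spin modules matched with $X$, taken up to parity, form a basis of the $K$-theory of the corresponding summand of $C_r^*(G)$. This basis is nonempty exactly when $X$ is essential.*

Summing part 5 over all components recovers the known Connes–Kasparov isomorphism for $G$.

**Theorem B.** *If $G$ is connected, linear or not, then matching is a bijection between the essential components and the genuine irreducible representations of $\widetilde K$. The highest weight $\lambda-\rho_c$ corresponds to a component whose $C^*$-algebra is Morita equivalent to $C_0(\mathfrak a_\lambda)\rtimes(\mathbb Z/2)^r$, where the group changes the signs of $e_1,\dots,e_r$.*

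Now let $G$ be in the Harish-Chandra class. We shall see that each $z\in Z_\lambda$ multiplies $f_j$ by a sign $\epsilon_j(z)$. For $x\in\mathbb F_2^r$ write $\epsilon^x=\prod_j\epsilon_j^{x_j}$. Given $\zeta$ as in Theorem A(4), put
$$R=\{x\in\mathbb F_2^r:\epsilon^x\otimes\zeta\cong\zeta\}.$$
For $x\in R$ choose a unitary $u_x$ with $u_x\zeta u_x^{-1}=\epsilon^x\zeta$. By Schur's lemma, $u_xu_y=(-1)^{\omega(x,y)}u_yu_x$ for an alternating bilinear form $\omega$ on $R$. Let $R_0\subset R$ be the radical of the symmetric form
$$\psi(x,y)=x\cdot y+\omega(x,y).$$

**Theorem C.**

1. *In the Harish-Chandra class, $X(\lambda,\zeta)$ is matched with exactly $|R_0|$ irreducible spin modules up to parity. Its $K$-theory is $\mathbb Z^{|R_0|}$ in degree $\dim\mathfrak a_\lambda+\dim(R/R_0)$ modulo 2, and zero in the other degree.*

2. *For every subspace $C\subset\mathbb F_2^r$ there is a connected reductive algebraic $\mathbb R$-group whose group of real points has a component with $R_0=C\cap C^\perp$. Hence every power of 2 occurs as a rank. Rank 2 occurs for $SO(2,2)$.*

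3. *Outside the Harish-Chandra class, a single component can have nonzero $K$-theory in both degrees.*

## 2. Quoted results

Facts (Q1)–(Q4) are classical harmonic analysis for the Harish-Chandra class. We use them only for $G^0$ and its Levi subgroups. Write $K_M=K\cap M=Z_{K^0}(\mathfrak a)$.

**(Q1) Discrete series** ([HC1], [AS]; see also [Kn, Theorem 9.20 and §XII.8]). The group $M$ has discrete series exactly when $\mathfrak m$ has a Cartan subalgebra $\mathfrak b\subset\mathfrak k$. Put $B=Z_{K_M}(\mathfrak b)$.

The discrete series representations $\sigma(\lambda,\delta)$ are naturally parametrized by $K_M$-conjugacy classes of pairs $(\lambda,\delta)$. Here $\lambda\in i\mathfrak b$ is regular for $\mathfrak m$. The representation $\delta$ of $B$ is irreducible with differential $\lambda+\rho_n^M-\rho_c^M$, the positive roots being those positive on $\lambda$.

The infinitesimal character is $\lambda$, and $\sigma(\lambda,\delta)=\operatorname{Ind}_{BM^0}^M\sigma^\sharp$, where $\sigma^\sharp$ has the following properties.

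- On $M^0$ it is a sum of $\dim\delta$ copies of the discrete series with Harish-Chandra parameter $\lambda$.
- It contains exactly once the irreducible $BK_M^0$-module $V_\delta$ with highest weight space $\delta$.
- Each of its other $K_M^0$-types has highest weight $d\delta$ plus a nonempty sum of positive roots.

Let $\mathfrak n$ be the nilradical of the Lie algebra of $P$. We have $K_M$-stable decompositions
$$\mathfrak k=\mathfrak k_M\oplus(1+\theta)\mathfrak n,\qquad \mathfrak s=\mathfrak s_M\oplus\mathfrak a\oplus(1-\theta)\mathfrak n,$$
which are used in a related way in [HST]. The last summands are isomorphic $K_M$-modules. Therefore
$$\lambda+\rho_n^M-\rho_c^M=\mu_\lambda|_{\mathfrak b},\qquad\text{and so}\qquad\langle d\delta,\lambda\rangle=h(\lambda).\tag{2}$$

Realize $\pi_{P,\nu}=\operatorname{Ind}_P^G(\sigma\otimes e^{i\nu})$ on $H=\operatorname{Ind}_{K_M}^KH_\sigma$. The subspace $H^0$ of functions supported on $K^0$ carries $\pi^0_{P,\nu}=\operatorname{Ind}_P^{G^0}(\sigma\otimes e^{i\nu})$.

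Suppose $k\in N_K(\mathfrak a)$ and $u$ is a unitary with $u\sigma(m)u^{-1}=\sigma(kmk^{-1})$. Then the operator
$$(\ell(k,u)f)(x)=uf(xk)$$
intertwines $\pi_{P,\nu}$ with $\pi_{kPk^{-1},k\nu}$. Let $\Gamma_\sigma$ be the finite group of all such $k$ modulo $K_M$. Let $W_\sigma\subset\Gamma_\sigma$ be the subgroup with $k\in K^0$. It acts faithfully on $\mathfrak a$.

**(Q2) Intertwiners** ([KS], [HC3, Theorem 38.1], [Ar]). The summands of the $\pi^0_{P,\nu}$ make up the spectrum of $C_r^*(G^0)$. For $P,P'$ with Levi factor $MA$ there are unitary intertwiners $J_{P'|P}(\nu):\pi^0_{P,\nu}\to\pi^0_{P',\nu}$, strongly continuous in $\nu$. We induce them to $G$. For $\gamma\in\Gamma_\sigma$ represented by $(k,u)$, put
$$U_\gamma(\nu)=J_{P|kPk^{-1}}(k\nu)\,\ell(k,u):\pi_{P,\nu}\to\pi_{P,\gamma\nu}.$$
The commutant of $\pi^0_{P,\nu}$ is spanned by the $U_w(\nu)|_{H^0}$ with $w\in W_\sigma$ and $w\nu=\nu$. Representations of $G^0$ induced from triples $(M,\sigma,\nu)$ that are not $K^0$-conjugate are disjoint. This last statement is Langlands' disjointness theorem [Kn, Theorem 14.90]; in the present generality it follows from [Ar].

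**(Q3) The Knapp–Stein group** ([KS, Theorem 13.4]). The group
$$W'_\sigma=\{w\in W_\sigma:U_w(0)\text{ is scalar}\}$$
is generated by the reflections in those restricted roots whose Plancherel factor vanishes at $0$. In particular, $W'_\sigma=1$ if and only if the Plancherel density $p_\sigma$ satisfies $p_\sigma(0)\neq0$.

**(Q4) The Plancherel density** ([HC3]; see also [DV]). Consider the roots of $\mathfrak h=\mathfrak b\oplus\mathfrak a$ in $\mathfrak g_{\mathbb C}$. A real root $\alpha$ determines a $\theta$-stable copy of $\mathfrak{sl}(2,\mathbb R)$. Let $Y_\alpha\in\mathfrak k$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which is determined up to sign. Put $m_\alpha=\exp(\pi Y_\alpha)\in B$, $\nu_\alpha=\langle\nu,\alpha^\vee\rangle$, and
$$\rho_\alpha=\tfrac12\sum_{\beta|_{\mathfrak a}\in\mathbb R_{>0}\alpha}\langle\beta,\alpha^\vee\rangle\in\mathbb Z.$$
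The operator $\frac12(\delta(m_\alpha)+\delta(m_\alpha)^{-1})$ is a scalar $t_\alpha$. Up to a nonzero constant, and with products over positive roots,
$$p_\sigma(\nu)=\prod_{\beta\text{ complex}}|\langle\lambda+i\nu,\beta\rangle|\ \prod_{\alpha\text{ real}}\frac{\nu_\alpha\sinh\pi\nu_\alpha}{\cosh\pi\nu_\alpha-(-1)^{\rho_\alpha}t_\alpha}.$$

**(Q5) Parthasarathy's formula** [Pa]. Let $\Omega$ be the Casimir element of $\mathfrak g$. For $E\in\mathcal S_{\lambda'}$,
$$D_{\pi,E}^2=|\lambda'|^2-|\rho_{\mathfrak g}|^2-\pi(\Omega).$$

**(Q6) Equivariant Bott periodicity** ([Kas]; see [EP, §3]). For a compact group $L$, the group $K_L^j(V)$ is free abelian. It has as a basis the classes $\operatorname{Bott}(F)=[C_0(V,F),\,v\mapsto c(v)]$, where $F$ runs over the irreducible $(V,L)$-modules of type $j$ up to parity. For $j=1$ the class is defined using $Q$.

We first extend (Q2) from $G^0$ to $G$.

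**Lemma 2.1.**

(a) *There are continuous functions $z(\gamma_1,\gamma_2,\cdot):\mathfrak a\to U(1)$ such that*
$$U_{\gamma_1}(\gamma_2\nu)U_{\gamma_2}(\nu)=z(\gamma_1,\gamma_2,\nu)\,U_{\gamma_1\gamma_2}(\nu).$$

(b) *Cuspidal pairs that are not $K$-conjugate have disjoint blocks. For a fixed pair, $\operatorname{Hom}_G(\pi_{P,\nu},\pi_{P,\nu'})$ is spanned by the $U_\gamma(\nu)$ with $\gamma\nu=\nu'$.*

*Proof.* (a) The operator $U_{\gamma_1\gamma_2}(\nu)^{-1}U_{\gamma_1}(\gamma_2\nu)U_{\gamma_2}(\nu)$ commutes with $G$ and preserves $H^0$. So it is induced from an endomorphism of $\pi^0_{P,\nu}$. By (Q2) it is scalar for generic $\nu$, and by continuity for all $\nu$.

(b) By Frobenius reciprocity and Mackey's formula, the space of $G$-intertwiners from $\pi_{P,\sigma,\nu}$ to $\pi_{P',\sigma',\nu'}$ is
$$\bigoplus_{k\in K/K^0}\operatorname{Hom}_{G^0}\bigl(\pi^0_{kPk^{-1},k\sigma,k\nu},\ \pi^0_{P',\sigma',\nu'}\bigr).$$
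An element of the $k$-th summand is induced to $G$ and composed with right translation by $k$. Apply (Q2) to each summand. ∎

## 3. Spin modules

**Lemma 3.1.** *Let $\lambda\in i\mathfrak k$ be arbitrary, and let $E\in\mathcal S_{\lambda'}$ with $|\lambda'|=|\lambda|$. Every eigenvalue of $\lambda$ on $E$ is at most $h(\lambda)$, and equality can occur only if $\lambda\in K\lambda'$. In that case, $E_\lambda$ consists of the $\tau$-highest weight vectors of weight $\lambda-\rho_c$ that are killed by $c(\mathfrak u\cap\mathfrak s_{\mathbb C})$.*

*Proof.* The element $\lambda$ acts as the sum of the commuting operators $\tau(\lambda)$ and $\operatorname{sp}(\lambda)$. The largest eigenvalue of $\operatorname{sp}(\lambda)$ is $\rho_n(\lambda)$. Its eigenspace is the common kernel of $c(\mathfrak u\cap\mathfrak s_{\mathbb C})$.

Choose a Cartan subalgebra of $\mathfrak k$ containing $i\lambda$, and positive roots for which $\lambda$ is dominant. Consider a constituent of $\tau$ with dominant infinitesimal character $\lambda''\in K\lambda'$. The largest eigenvalue of $\tau(\lambda)$ on it is
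$$\langle\lambda'',\lambda\rangle-\rho_c(\lambda)\le|\lambda|^2-\rho_c(\lambda).$$
By Cauchy–Schwarz, equality holds exactly when $\lambda''=\lambda$. Then $\lambda$ is $\mathfrak k$-regular, and the eigenspace is the highest weight line. ∎

**Proof of Theorem A(1).** Fix a $\mathfrak k$-regular $\lambda$. Let $\mathcal L_\lambda$ be the category of $(\mathfrak l\cap\mathfrak s,K_\lambda)$-modules on which each $Y\in\mathfrak t$ acts by
$$\mu_\lambda(Y)+\operatorname{sp}_{\mathfrak l}(Y),\tag{3}$$
where $\operatorname{sp}_{\mathfrak l}$ is the spin lift for $\mathfrak l\cap\mathfrak s$. Invariant inner products exist by averaging, so we need not track them.

*Step 1: $E\mapsto E_\lambda$ is an equivalence $\mathcal S_\lambda\to\mathcal L_\lambda$.*

The weights of (3) differ from $\lambda-\rho_c$ by weights of the spin representation of $\mathfrak k$. So both categories are zero unless $\lambda$ is algebraically integral for $\mathfrak k$. Assume that it is. Then $\lambda-\rho_c$ is the highest weight of an irreducible $\mathfrak k$-module $V$.

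Let $\mathfrak s'$ be the orthogonal complement of $\mathfrak l\cap\mathfrak s$ in $\mathfrak s$. The subspace $\mathfrak u\cap\mathfrak s_{\mathbb C}$ is maximal isotropic in $\mathfrak s'_{\mathbb C}$, of half the dimension. Hence $\mathrm{Cl}(\mathfrak s')=\operatorname{End}(S')$, where $S'$ has a unique line killed by this subspace. That line has weight $\rho_n$, and we declare it even.

The functor $F\mapsto I(F)=V\otimes S'\,\hat\otimes\,F$ is an equivalence from graded $\mathrm{Cl}(\mathfrak l\cap\mathfrak s)$-modules to graded $\mathrm{Cl}(\mathfrak s)$-modules with a commuting $V$-isotypic action $\tau$ of $\mathfrak k$. By the proof of Lemma 3.1, its inverse is $E\mapsto E_\lambda$. The action $\tau+\operatorname{sp}$ of $\mathfrak t$ on $I(F)_\lambda=F$ is (3).

Let $F\in\mathcal L_\lambda$. The weights of $I(F)$ differ from those of $F$ by sums of weights of $\mathfrak g_{\mathbb C}$. They are therefore characters of $T$, so $\tau+\operatorname{sp}$ integrates to $K^0$.

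An element $k\in K_\lambda$ preserves $\lambda$ and $\mathfrak u$. By the equivalence just described, its action on $F$ extends uniquely to an operator on $I(F)$ that transforms $\tau$ and $c$ by $\operatorname{Ad}k$. By uniqueness, these operators form a representation of $K_\lambda$ that agrees with the representation of $K^0$ on $T=K^0\cap K_\lambda$.

Thus $\mathcal L_\lambda$ is equivalent to the category of $(\mathfrak s,K^0K_\lambda)$-modules with $V$-isotypic $\tau$. The group $K^0K_\lambda$ is the stabilizer in $K$ of the class of $V$. So induction to $K$ is an equivalence from this category to $\mathcal S_\lambda$, inverse to taking the $V$-isotypic part.

*Step 2: restriction from $(\mathfrak l\cap\mathfrak s,K_\lambda)$ to $(\mathfrak a_\lambda,N_\lambda)$.*

In this step we twist all group actions by $\xi^{-1}$. The scalar term in (3) becomes $\lambda-\rho_c-\rho_n$. It vanishes on each $Y_j$, because $\lambda$ is central in $\mathfrak l_{\mathbb C}$ and the simple algebra $\mathfrak l_j$ acts on $\mathfrak u$ with trace zero.

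So on $F\in\mathcal L_\lambda$ the element $Y_j$ acts by $\operatorname{sp}_{\mathfrak l}(Y_j)=c(f_j)c(e_j)$, which has square $-1$. As operators on $F$,
$$m_j=-1,\qquad c(f_j)=w_j\,c(e_j),\qquad\exp(tY_j)=\cos t+(\sin t)\,w_j.\tag{4}$$
Also $\operatorname{sp}_{\mathfrak l}$ vanishes on $\mathfrak b_\lambda$. Hence, if $F\neq0$, then $\lambda$ is admissible and $F$ restricts to an object of $\mathcal C_\lambda$.

The group $K_\lambda$ permutes the ideals $\mathfrak l_j$, and $\exp(tY_j)$ rotates $\mathfrak l_j\cap\mathfrak s$ through the angle $2t$. Therefore $K_\lambda=\exp(\sum_j\mathbb RY_j)\,N_\lambda$. Moreover $\exp(\sum t_jY_j)$ lies in $N_\lambda$ exactly when all $t_j\in\frac\pi2\mathbb Z$. By (4), restriction is fully faithful.

Conversely, let $F\in\mathcal C_\lambda$, and use (4) to define $c(f_j)$ and the action of $\exp(tY_j)$. The $w_j$ act as commuting even unitaries with square $-1$. Each $w_j$ anticommutes with $c(e_j)$ and commutes with $c(v)$ for $v\in\mathfrak a_\lambda$ orthogonal to $e_j$. It follows that the $c(f_j)$ are odd self-adjoint unitaries that anticommute with one another and with $c(\mathfrak a_\lambda)$. Since $w_j=c(f_j)c(e_j)$, the extended map $c$ is equivariant for each $\exp(tY_j)$.

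Let $n\in N_\lambda$ send $e_j$ to $\varepsilon e_i$ and $f_j$ to $\varepsilon'f_i$, with signs $\varepsilon,\varepsilon'$. Then it sends $Y_j$ to $\varepsilon\varepsilon'Y_i$. The element $nw_jn^{-1}=w_i^{\varepsilon\varepsilon'}$ acts as $\varepsilon\varepsilon'w_i$. So both definitions are $N_\lambda$-equivariant.

Finally, the two actions of $\exp(\sum t_jY_j)$ agree when all $t_j\in\frac\pi2\mathbb Z$. We obtain an action of $K_\lambda$, and so an object of $\mathcal L_\lambda$ that restricts to $F$.

Both steps commute with $\Pi$. ∎

## 4. The Dirac operator on induced representations

Fix a cuspidal pair with $\sigma=\sigma(\lambda,\delta)$. Evaluation at $1\in K$ identifies $\operatorname{Hom}_K(E,H)$ with $\operatorname{Hom}_{K_M}(E,H_\sigma)$. Write $D_\nu$ for the Dirac operator of $\pi_{P,\nu}$ on this space.

**Lemma 4.1.** *Let $E\in\mathcal S_{\lambda'}$. If $|\lambda'|\ne|\lambda|$, then $D_\nu^2$ is bounded below by a positive constant independent of $\nu$. If $|\lambda'|=|\lambda|$, then $D_\nu\phi=\phi\circ c(\nu)$, for every choice of $P$.*

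*Proof.* The infinitesimal character of $\pi^0_{P,\nu}$ is $\lambda+i\nu$, and $\Omega$ is $G$-invariant. So (Q5) gives
$$D_\nu^2=|\lambda'|^2-|\lambda|^2+|\nu|^2.$$
If the space is nonzero, then $D_0^2\ge0$ forces $|\lambda'|\ge|\lambda|$. This proves the first claim.

If $|\lambda'|=|\lambda|$, then $D_0=0$. Decompose $X\in\mathfrak s$ along $\mathfrak g=\mathfrak k\oplus\mathfrak s_M\oplus\mathfrak a\oplus\mathfrak n$. Its $\mathfrak a$-component is its orthogonal projection to $\mathfrak a$. Hence, for $K$-finite $f\in H$,
$$(\pi_{P,\nu}(X)f)(1)-(\pi_{P,0}(X)f)(1)=i\langle\nu,X\rangle f(1).$$
Therefore $(D_\nu-D_0)\phi=\phi\circ c(\nu)$. ∎

**Lemma 4.2.**

(a) *An admissible $\lambda$ determines a cuspidal pair $(M_\lambda,\sigma_\lambda)$ with $\mathfrak a=\mathfrak a_\lambda$, $B=B_\lambda$ and $\sigma_\lambda=\sigma(\lambda,\delta_\lambda)$.*

(b) *If $(M,\sigma(\lambda,\delta))$ is a cuspidal pair and $\lambda$ is $\mathfrak k$-regular, then we may choose $\mathfrak a_\lambda=\mathfrak a$, and then $B=B_\lambda$.*

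*Proof.* (a) The space $\mathfrak b_\lambda\oplus\mathfrak a_\lambda$ is a $\theta$-stable Cartan subalgebra of $\mathfrak l$, and hence of $\mathfrak g$. Write $Z_{G^0}(\mathfrak a_\lambda)=M_\lambda A$. We have $\lambda\in i\mathfrak b_\lambda$. The centralizer of $\mathfrak a_\lambda$ in $\mathfrak l$ is this Cartan subalgebra, so $\lambda$ is regular for $\mathfrak m_\lambda$.

The group $B$ fixes $\lambda$, and $T$ centralizes $\mathfrak b_\lambda$. So $B=T\cap K_M=B_\lambda$. By (1) and (2), the character $\delta_\lambda$ has the differential required in (Q1).

(b) Since $\lambda$ is regular for $\mathfrak m$, the centralizer of $\mathfrak a$ in $\mathfrak l$ is $\mathfrak b\oplus\mathfrak a$. So $\mathfrak a$ is maximal abelian in $\mathfrak l\cap\mathfrak s$. The equality $B=B_\lambda$ follows as in (a). ∎

**Proposition 4.3.** *Let $0\neq E\in\mathcal S_{\lambda'}$ with $|\lambda'|=|\lambda|$. Then $\operatorname{Hom}_K(E,H)\ne0$ if and only if $\lambda\in K\lambda'$ and $(M,\sigma)=(M_\lambda,\sigma_\lambda)$ for a suitable choice of $\mathfrak a_\lambda$. In that case, let $v_\delta\in V_\delta$ be a unit highest weight vector. The map*
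$$\operatorname{Hom}_K(E,H)=\operatorname{Hom}_{K_M}(E,H_\sigma)\longrightarrow E_\lambda^*,\qquad\phi\longmapsto\bigl(v\mapsto(\phi(v),v_\delta)\bigr)\tag{5}$$
*is an isomorphism, and it takes $D_\nu$ to the transpose of $c(\nu)$.*

*Proof.* By Frobenius reciprocity, the space equals $\operatorname{Hom}_{BK_M^0}(E,\sigma^\sharp)$. By (Q1) and (2), the largest eigenvalue of $\lambda$ on $V_\delta$ is $h(\lambda)$. On every other $K_M^0$-type of $\sigma^\sharp$ it is strictly larger. By Lemma 3.1, the space therefore equals $\operatorname{Hom}_{BK_M^0}(E,V_\delta)$, and it vanishes unless $\lambda\in K\lambda'$.

Suppose $\lambda\in K\lambda'$. Every vector of $E$ of $\mathfrak b$-weight $d\delta$ lies in $E_\lambda$, by (2). Every vector of $E_\lambda$ is killed by $\mathfrak u\cap\mathfrak k_{\mathbb C}$, because $h(\lambda)$ is the largest eigenvalue. Highest weight theory now gives
$$\operatorname{Hom}_{BK_M^0}(E,V_\delta)=\operatorname{Hom}_B(E_\lambda,\delta).$$
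By Lemma 4.2(b) and Theorem A(1), $E_\lambda$ is nonzero and $B=B_\lambda$ acts on it by $\delta_\lambda$. So the last space is $E_\lambda^*$ if $\delta=\delta_\lambda$, and zero otherwise. The claim about $D_\nu$ is Lemma 4.1. ∎

The next proposition computes the intertwining operators, including their cocycle.

**Proposition 4.4.** *Let $\lambda$ be admissible and $\sigma=\sigma_\lambda$. Then $\Gamma_\sigma=N_\lambda/B_\lambda$. The intertwiners can be normalized to give operators $U_n(\nu)$, $n\in N_\lambda$, with the following properties.*

(a) *$U_{n_1}(n_2\nu)U_{n_2}(\nu)=U_{n_1n_2}(\nu)$, and $U_b(\nu)=\delta_\lambda(b)^{-1}$ for $b\in B_\lambda$.*

(b) *Under (5), $U_n(\nu)$ acts on $E_\lambda^*$ by the contragredient action of $n$, for all $\nu$ and all $E\in\mathcal S_\lambda$.*

*Proof.* By (Q1), an element of $N_K(\mathfrak a)$ that fixes the class of $\sigma$ can be modified by $K_M$ so as to fix $\lambda$. Conversely, $N_\lambda$ fixes $(\lambda,\delta_\lambda)$. Since $N_\lambda\cap K_M=B_\lambda$, we get $\Gamma_\sigma=N_\lambda/B_\lambda$.

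The stabilizer of $\lambda$ in $K_M$ is $B_\lambda$, so $\sigma^\sharp$ is the only $M^0$-constituent of $\sigma$ with parameter $\lambda$. Thus the line $\mathbb Cv_\delta\subset H_\sigma$ is determined by $\lambda$. For $n\in N_\lambda$ there is consequently a unique unitary $u_n$ with $u_n\sigma(m)u_n^{-1}=\sigma(nmn^{-1})$ and $u_nv_\delta=v_\delta$.

The operator $\ell(n,u_n)$ sends $\phi$ to $u_n\phi\,n^{-1}$. Under (5) this is the contragredient action of $n$. For $b\in B_\lambda$ we have $u_b=\delta_\lambda(b)^{-1}\sigma(b)$, so $\ell(b,u_b)=\delta_\lambda(b)^{-1}$.

We claim that $J_{P'|P}(\nu)$ acts on $E_\lambda^*$ by a scalar independent of $E$. Let $E\neq0$. Decompose $E_\lambda$ into the joint eigenspaces $E_\lambda^s$, $s\in\{\pm1\}^r$, on which $c(f_j)c(e_j)=is_j$. The operator $c(e_j)$ maps $E_\lambda^s$ isomorphically onto the eigenspace with $s_j$ reversed, and $c(\mathfrak z\cap\mathfrak s)$ preserves each eigenspace.

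By (3), the $E_\lambda^s$ are $T$-weight spaces, with distinct weights $\mu_s$ that do not depend on $E$. They are killed by $\mathfrak u\cap\mathfrak k_{\mathbb C}$, and every vector of weight $\mu_s$ lies in $E_\lambda$. So $E_\lambda^s$ is the highest weight space of the $K^0$-isotypic component $E(\mu_s)$.

Write the source of (5) as $\operatorname{Hom}_{K^0}(E,H^0)$. Then (5) maps $\operatorname{Hom}_{K^0}(E(\mu_s),H^0)$ into $(E_\lambda^s)^*$, and it kills the contributions of all other $K^0$-types. Since (5) is bijective, the $K^0$-type $\mu_s$ has multiplicity one in $H^0$. Hence $J_{P'|P}(\nu)$ acts on this $K^0$-type, and so on $(E_\lambda^s)^*$, by a scalar $a_s(\nu)$ of modulus one.

The operator $J_{P'|P}(\nu)$ intertwines the Dirac operators for $P$ and $P'$. Both of these equal the transpose of $c(\nu)$. So if $\langle\nu,e_j\rangle\ne0$, then $a_s(\nu)$ does not change when $s_j$ is reversed. By continuity, $a_s(\nu)$ is independent of $s$ for all $\nu$. This proves the claim.

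Divide each $J_{P'|P}(\nu)$ by its scalar, and put $U_n(\nu)=J_{P|nPn^{-1}}(n\nu)\,\ell(n,u_n)$. Then (b) and the formula for $U_b$ hold. The product rule in (a) holds up to a scalar by Lemma 2.1. Applying (b) to a nonzero $E$ shows that this scalar is 1. ∎

## 5. The essential pairs

**Proposition 5.1.** *The map $\lambda\mapsto(M_\lambda,\sigma_\lambda)$ is a bijection from $K$-orbits of admissible elements to $K$-conjugacy classes of essential pairs.*

*Proof.* The class of $(M_\lambda,\sigma_\lambda)$ depends only on the orbit $K\lambda$, and it determines this orbit by (Q1).

By Proposition 4.4(b), $U_n(0)$ conjugates the transpose of $c(v)$ to that of $c(nv)$, for $v\in\mathfrak a$. If $U_n(0)$ is scalar, then $n$ acts trivially on $\mathfrak a$. Since $W_\sigma$ acts faithfully, $(M_\lambda,\sigma_\lambda)$ is essential.

Conversely, let $(M,\sigma(\lambda,\delta))$ be essential. By (Q3) and (Q4),
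$$\langle\lambda,\beta\rangle\neq0\ \text{ for complex }\beta,\qquad\delta(m_\alpha)=(-1)^{\rho_\alpha}\ \text{ for real }\alpha.\tag{6}$$
As $\lambda$ is regular for $\mathfrak m$, the roots of $\mathfrak l$ are exactly the real roots.

Fix a real root $\alpha$. We compute $\xi(m_\alpha)$. The element $m_\alpha$ acts on the $\beta$-root space by $(-1)^{\langle\beta,\alpha^\vee\rangle}$, which is 1 for imaginary $\beta$. The complex roots of $\mathfrak u$ come in pairs $\{\beta,\theta\beta\}$ with opposite values on $\alpha^\vee$. Each pair contributes one dimension to $\mathfrak u\cap\mathfrak s_{\mathbb C}$. Hence
$$\xi(m_\alpha)=(-1)^{\sum_{\beta\in\Sigma}\langle\beta,\alpha^\vee\rangle},\qquad\Sigma=\{\beta:\langle\lambda,\beta\rangle>0,\ \langle\beta,\alpha^\vee\rangle>0\}.$$

The involution $s_\alpha\theta$ preserves $\Sigma$ and the pairing with $\alpha^\vee$. So only its fixed points matter modulo 2. These are the $\beta\in\Sigma$ with $\beta|_{\mathfrak a}\in\mathbb R_{>0}\alpha$.

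The roots other than $\alpha$ whose restriction lies in $\mathbb R_{>0}\alpha$ are complex. They come in pairs $\{\beta,-\theta\beta\}$ with equal values on $\alpha^\vee$, and by (6) exactly one member of each pair lies in $\Sigma$. The sum over the fixed points is therefore $\rho_\alpha-1$. Together with (6), this gives
$$(\delta\otimes\xi^{-1})(m_\alpha)=-1\qquad\text{for every real root }\alpha.\tag{7}$$

We now show that non-proportional real roots are orthogonal. For linear groups, compare [Vo, Lemma 4.3.31] and [CHS, §6]; the following calculation is valid in any cover.

Suppose $\alpha,\beta$ are real, non-proportional and non-orthogonal, with $|\alpha|\ge|\beta|$. Then $\langle\beta,\alpha^\vee\rangle=\pm1$, so $\operatorname{Ad}(m_\alpha)Y_\beta=-Y_\beta$. With $w_\beta=\exp(\frac\pi2Y_\beta)$ we obtain
$$m_{s_\beta\alpha}^{\pm1}=w_\beta m_\alpha w_\beta^{-1}=w_\beta^2\,m_\alpha=m_\beta m_\alpha.$$
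Applying (7) gives $-1=(-1)(-1)$, a contradiction.

So $[\mathfrak l,\mathfrak l]$ is a sum of copies of $\mathfrak{sl}(2,\mathbb R)$, and $\lambda$ is $\mathfrak k$-regular. By Lemma 4.2(b), $B=B_\lambda$ is abelian, so $\delta$ is a character. By (2) and (7) it satisfies (1). Thus $\lambda$ is admissible and $(M,\sigma)=(M_\lambda,\sigma_\lambda)$. ∎

## 6. Proof of Theorem A(2)–(5)

### 6.1 The block decomposition

For each $K$-conjugacy class of cuspidal pairs put
$$A_\sigma=\{a\in C_0(\mathfrak a,\mathcal K(H)):a(\gamma\nu)=U_\gamma(\nu)a(\nu)U_\gamma(\nu)^*\ \text{ for all }\gamma\in\Gamma_\sigma,\ \nu\in\mathfrak a\}.$$
We claim that the representations $\pi_{P,\nu}$ give an isomorphism $C_r^*(G)\cong\bigoplus A_\sigma$. The argument is that of [CCH].

Let $V$ be a $K$-type that occurs in $H$. By (Q1) and (2), $\lambda$ has an eigenvalue on $V$ that is at least $h(\lambda)\ge|\lambda|^2-\mathrm{const}\cdot|\lambda|$. This bounds $|\lambda|$ in terms of $V$. So $V$ occurs for only finitely many classes of pairs.

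Let $f\in C_c^\infty(G)$ be left and right $K$-finite. Then $\pi_{P,\nu}(f)$ has finite rank, is continuous in $\nu$, and vanishes for all but finitely many classes. It tends to zero as $\nu\to\infty$, because $\pi_{P,\nu}(\Omega f)$ is bounded. Such $f$ are dense in $C^*(G)$, so we get a homomorphism $C^*(G)\to\bigoplus A_\sigma$.

The regular representation of $G$ is induced from that of $G^0$, and induction preserves weak containment. So by (Q2) the image is isomorphic to $C_r^*(G)$.

The irreducible representations of the liminal algebra $\bigoplus A_\sigma$ are the summands of its point evaluations. By Lemma 2.1(b), they remain irreducible and pairwise inequivalent on the image. By [Di, 11.1.4] the image is the whole algebra, which proves the claim.

An open and closed subset of a block gives a strongly continuous family of projections commuting with the $\pi_{P,\nu}$. Their rank on each $K$-isotypic subspace is constant. So each nonempty such subset contains one of the finitely many summands of $\pi_{P,0}$. Hence a block has finitely many components, all open.

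### 6.2 Inessential blocks

We adapt Wassermann's argument [Wa, CHST]. The cocycle $z(\cdot,\cdot,\nu)/z(\cdot,\cdot,0)$ of Lemma 2.1 takes values in the group of continuous maps $\mathfrak a\to U(1)$ that equal 1 at $0$. The logarithm identifies this group with a real vector space. Since $\Gamma_\sigma$ is finite, the cocycle is a coboundary.

After rescaling, $z$ is therefore independent of $\nu$, and a compact central extension of $\Gamma_\sigma$ acts on the bundle $\mathfrak a\times H$. The base is equivariantly contractible. So each $K$-isotypic subbundle is unitarily and equivariantly isomorphic to the product of $\mathfrak a$ with its fibre at $0$. Up to isomorphism of $A_\sigma$, we may thus replace $U_\gamma(\nu)$ by $U_\gamma(0)$.

If $\gamma\notin W_\sigma$, then $U_\gamma(0)$ does not preserve $H^0$. Thus $W'_\sigma$ is the kernel of the action of $\Gamma_\sigma$ on $\mathcal K(H)$, and in particular it is normal. It is a reflection group by (Q3). Let $\mathfrak a^+$ be a closed chamber, and let $\Gamma^+\subset\Gamma_\sigma$ be its stabilizer. Then $\Gamma_\sigma=W'_\sigma\rtimes\Gamma^+$ and
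$$A_\sigma\cong C_0(\mathfrak a^+,\mathcal K(H))^{\Gamma^+}.$$

Suppose $W'_\sigma\neq1$. By averaging, choose a $\Gamma^+$-fixed interior point $v$ of $\mathfrak a^+$. The map $(x,t)\mapsto x+tv$ is an equivariant homeomorphism $\partial\mathfrak a^+\times[0,\infty)\to\mathfrak a^+$. So $A_\sigma$ has a tensor factor $C_0[0,\infty)$ and is contractible.

### 6.3 Essential blocks

By Proposition 5.1 we may take $\sigma=\sigma_\lambda$. By Proposition 4.4, $\mathcal H=C_0(\mathfrak a,H)$ is an $N_\lambda$-equivariant Hilbert $C_0(\mathfrak a)$-module, and $A_\sigma=\mathcal K(\mathcal H)^{N_\lambda}$.

By the Green–Julg construction, $\mathcal H$ is a Morita equivalence between $A_\sigma$ and an ideal of $C_0(\mathfrak a)\rtimes N_\lambda$. The irreducible representations of the crossed product are labelled by $N_\lambda$-orbits of pairs $(\nu,\eta)$ with $\eta\in\widehat{N_{\lambda,\nu}}$. The spectrum of the ideal consists of the pairs for which
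$$\pi(\nu,\eta):=[\pi_{P,\nu}\otimes\eta]^{N_{\lambda,\nu}}$$
is nonzero.

This space is zero unless $\eta$ lies over $\delta_\lambda$, by Proposition 4.4(a). For $E\in\mathcal S_\lambda$, Propositions 4.3 and 4.4 give
$$\operatorname{Hom}_K(E,\pi(\nu,\eta))=[E_\lambda^*\otimes\eta]^{N_{\lambda,\nu}}=\operatorname{Hom}_{N_{\lambda,\nu}}(E_\lambda,\eta),\tag{8}$$
and the Dirac operator is composition with $c(\nu)$.

If $\eta$ lies over $\delta_\lambda$, then Theorem A(1) provides an $E$ with $E_\lambda\cong\mathrm{Cl}(\mathfrak a)\otimes\operatorname{Ind}_{N_{\lambda,\nu}}^{N_\lambda}\eta$. For this $E$ the space (8) is nonzero, so $\pi(\nu,\eta)\ne0$. With §6.2, this proves part 2.

By Lemma 4.1 and Proposition 4.3, the Dirac operator of $E\in\mathcal S_\lambda$ is uniformly invertible on each other block. With (8), this proves part 3.

### 6.4 Components and matching

The normal subgroup $Z_\lambda$ of $N_\lambda$ acts trivially on $\mathfrak a$. So each $N_\lambda$-orbit of irreducible representations $\zeta$ of $Z_\lambda$ over $\delta_\lambda$ defines a direct summand of the crossed product. Let $X(\lambda,\zeta)$ be its spectrum, viewed in the tempered dual.

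The representations of this summand induced from the representations $(\nu,\zeta)$ of $C_0(\mathfrak a)\rtimes Z_\lambda$ form a faithful continuous family over $\mathfrak a$. They are irreducible on the dense set where $N_{\lambda,\nu}=Z_\lambda$. A central projection in the multiplier algebra of the summand is therefore $0$ or $1$ on this dense set, and hence constant. So $X(\lambda,\zeta)$ is connected.

Let $E\in\mathcal S_\lambda$ be irreducible. The decomposition of $E_\lambda$ according to $N_\lambda$-orbits in $\widehat{Z_\lambda}$ is a decomposition in $\mathcal C_\lambda$. So exactly one orbit occurs, say that of $\zeta$. By part 3, $\ker D_{\pi,E}\ne0$ exactly when $\pi=\pi(0,\eta)$ with $\eta\subset E_\lambda$. Such $\eta$ exist, and all the resulting $\pi$ lie in $X(\lambda,\zeta)$. This proves part 4.

### 6.5 Indices

Let $E\in\mathcal S_\lambda$ be irreducible. By uniform invertibility, the component of $\operatorname{Index}(E)$ in every other block is zero.

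The Morita equivalence of §6.3 identifies the $K$-theory of $X(\lambda,\zeta)$ with the summand of $K^*_{N_\lambda}(\mathfrak a)$ on which $Z_\lambda$ acts by conjugates of $\zeta^*$. By Propositions 4.3 and 4.4, it sends the Dirac cycle of $E$ to the equivariant module
$$[C_r^*(G)\otimes E^*]^K\otimes_{C_r^*(G)}\mathcal H=[\mathcal H\otimes E^*]^K=C_0(\mathfrak a,E_\lambda^*),$$
with operator the transpose of $c(\nu)$. In type 1 it sends $Q$ to the transpose of $Q|_{E_\lambda}$. So $\operatorname{Index}(E)$ corresponds to $\operatorname{Bott}(E_\lambda^*)$.

Let $E$ run over the irreducible spin modules matched with $X(\lambda,\zeta)$. By parts 1 and 4, $E_\lambda^*$ then runs exactly once over the irreducible $(\mathfrak a,N_\lambda)$-modules that contain $\zeta^*$. Such modules exist, since $\mathrm{Cl}(\mathfrak a)\otimes\operatorname{Ind}_{Z_\lambda}^{N_\lambda}\zeta^*\neq0$. By (Q6), their Bott classes, taken up to parity, form a basis of the summand.

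An inessential component is matched with no spin module, by part 3, and has zero $K$-theory, by §6.2. This proves part 5. ∎

## 7. Proofs of Theorems B and C

**Proof of Theorem B.** If $G$ is connected, then $K_\lambda=T$ and $Z_\lambda=B_\lambda$. So each essential block is a single component. Up to parity, the irreducible objects of $\mathcal S_\lambda$ are the modules $S\otimes V$ with $V$ genuine of highest weight $\lambda-\rho_c$. There is at most one such module, and by Theorem A(1) there is one exactly when $\lambda$ is admissible. The bijection now follows from Theorem A(2) and (4).

The group $N_\lambda\subset T$ is abelian, so $\delta_\lambda$ extends to a character of it. Twisting by this character identifies the summand in Theorem A(2) with $C_0(\mathfrak a_\lambda)\rtimes(N_\lambda/B_\lambda)$. The quotient $N_\lambda/B_\lambda$ is $(\mathbb Z/2)^r$, generated by the $w_j$. ∎

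**Example.** For the metaplectic group $Mp(2n,\mathbb R)$, the characters of $T$ form the lattice $\mathbb Z^n\cup(\frac12+\mathbb Z)^n$, and $\rho_{\mathfrak g}\in\mathbb Z^n$. The essential components that do not come from $Sp(2n,\mathbb R)$ therefore correspond to the sequences $\lambda_1>\dots>\lambda_n$ in $\frac12+\mathbb Z$. Here $r$ is the number of pairs $i<j$ with $\lambda_i+\lambda_j=0$.

**Proof of Theorem C(1).** The centralizer of $\lambda$ in $\operatorname{Int}(\mathfrak g_{\mathbb C})$ is connected. So $K_\lambda$ acts on $\mathfrak l_{\mathbb C}$ by inner automorphisms. It fixes $\mathfrak z$ pointwise and preserves each $\mathfrak l_j$. Hence the signs $\epsilon_j$ are defined, and $N_\lambda/Z_\lambda=\mathbb F_2^r$, with commuting representatives $w^x=\prod_{x_j=1}w_j$.

Let $z\in Z_\lambda$. If $\epsilon_j(z)=1$, then $w_j$ commutes with $z$. If $\epsilon_j(z)=-1$, then $w_jzw_j^{-1}=m_jz$. In the second case $m_j$ is a commutator in $K_\lambda$, so $\xi(m_j)=1$, and $\zeta(m_j)=-1$ by (1). Thus $w^x$ conjugates $\zeta$ to $\epsilon^x\otimes\zeta$. The stabilizer of $\zeta$ in $N_\lambda/Z_\lambda$ is therefore $R$.

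Let $F\in\mathcal C_\lambda$ lie over the orbit of $\zeta$. On $\operatorname{Hom}_{Z_\lambda}(\zeta,F)$ define even operators $t_x(\phi)=w^x\phi\,u_x^{-1}$, for $x\in R$. By Clifford theory, this identifies such modules $F$ with the graded modules over a twisted crossed product $\mathcal A=\bigoplus_{x\in R}\mathrm{Cl}(\mathfrak a_\lambda)\,t_x$. In this semisimple algebra,
$$t_xt_y\in U(1)\,t_{x+y},\qquad t_xt_y=(-1)^{\omega(x,y)}t_yt_x,\qquad t_xc(v)t_x^{-1}=c(w^xv).$$

Put $g_x=t_x\prod_{x_j=1}c(e_j)$. Its parity is $|x|=x\cdot x\in\mathbb F_2$. The relations give
$$g_xc(v)=(-1)^{|x|}c(v)g_x,\qquad g_xg_y=(-1)^{|x||y|+\psi(x,y)}g_yg_x.$$
So $\mathcal A$ is the graded tensor product of $\mathrm{Cl}(\mathfrak a_\lambda)$ with the span of the $g_x$.

Since $\psi(x,x)=|x|$, the elements $g_x$ with $x\in R_0$ are even. The graded centre of a Clifford algebra is $\mathbb C$. Hence the even part of the centre of $\mathcal A$ has the basis $\{g_x:x\in R_0\}$. It follows that $\mathcal A$ is a product of $|R_0|$ graded simple algebras. As $\mathcal A$ is free over the even part of its centre, each factor has dimension $2^d$, where $d=\dim\mathfrak a_\lambda+\dim(R/R_0)$.

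A graded simple complex algebra has one irreducible graded module up to parity. This module has type 0 if the dimension of the algebra is a square, and type 1 if it is twice a square. So there are $|R_0|$ modules up to parity, all of type $d\bmod2$. Now apply Theorem A(1), (4) and (5). ∎

**Proof of Theorem C(2).** Choose a matrix $(a_{ij})$ with entries in $\{0,1\}$ whose $q$ rows span $C^\perp$ modulo 2. Put
$$\mathbf G=\Bigl\{(g_1,\dots,g_r,t_1,\dots,t_q)\in GL_2^{\,r}\times\mathbb G_m^q:\ \det g_j=\prod_it_i^{a_{ij}}\ \text{ for all }j\Bigr\}.$$
This is an extension of a torus by $SL_2^{\,r}$, so it is connected and reductive. Let $G=\mathbf G(\mathbb R)$, with $K$ defined by $g_j\in O(2)$ and $t_i=\pm1$.

Here $\mathfrak k$ is abelian, so $\lambda=0$ is $\mathfrak k$-regular, with $\mathfrak l=\mathfrak g$ and $\xi=1$. Take $\mathfrak a_\lambda$ diagonal. Then $B_\lambda=\{\pm I\}^r$, so $\lambda$ is admissible. The group $Z_\lambda$ consists of the elements of $K$ with all $g_j$ diagonal. It is abelian, so every $\zeta$ is a character and $\omega=0$.

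We have $\epsilon_j=\det g_j$. Thus $\epsilon^x=1$ exactly when $x$ is orthogonal to every row of $(a_{ij})$. So $R=C$ and $R_0=C\cap C^\perp$. Taking $C=\{00,11\}^{\oplus k}$ gives $|R_0|=2^k$.

For $SO(2,2)$, take $\lambda=0$ again. Identify $\mathfrak s$ with the real $2\times2$ matrices, on which $(k_1,k_2)\in K=S(O(2)\times O(2))$ acts by $X\mapsto k_1Xk_2^{-1}$. Let $\mathfrak a_\lambda$ be the diagonal matrices. Then $r=2$, $m_1=m_2=-I$ and $B_\lambda=\{\pm I\}$, so $\lambda$ is admissible.

The group $Z_\lambda$ consists of the pairs $(d,d)$ with $d=\operatorname{diag}(\pm1,\pm1)$, and $\epsilon_1=\epsilon_2=\det d$. Hence $R=R_0=\{00,11\}$. Two spin modules that are distinct up to parity are matched with one component, and its $K_0$-group is $\mathbb Z^2$. ∎

**Proof of Theorem C(3).** Let $G=SL(2,\mathbb C)^3\rtimes S_3$ and $\lambda=(\rho,\rho,\rho)$, where $\rho$ is half the positive root of $SU(2)$. Then $r=0$, $\mathfrak a_\lambda=\mathbb R^3$, $B_\lambda=Z_\lambda=T$ and $N_\lambda=T\rtimes S_3$. The weight $\mu_\lambda=\lambda$ is integral, so $\lambda$ is admissible.

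By Theorem A, the block of $\lambda$ is a single component, and its $C^*$-algebra is Morita equivalent to $C_0(\mathbb R^3)\rtimes S_3$. The equivariant Chern character gives
$$K^*_{S_3}(\mathbb R^3)\otimes\mathbb C=\bigoplus_{[g]}H_c^*\bigl((\mathbb R^3)^g;\mathbb C\bigr)^{Z(g)};$$
see [Kar]. The identity contributes nothing, a transposition contributes one class in degree 2, and a 3-cycle contributes one class in degree 1. The groups are free by (Q6), so $K_0\cong K_1\cong\mathbb Z$. ∎
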